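\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gS}{\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\bpd}{bpd}

\begin{document}
\title[Sandpile groups and the total projectivity conjecture]{Sandpile groups of abelian $p$-groups and the total projectivity conjecture for modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian $p$-group, and let $V(kG)$ be the group of normalized units of its group algebra over a perfect field $k$ of characteristic $p$. We describe $V(kG)/G$ up to isomorphism, in terms of two groups which for cyclic $G$ are the sandpile and sand dune groups of a generalized de Bruijn graph. This disproves the conjecture that $V(kG)/G$ is always totally projective: over every finite field there is a counterexample of cardinality $\aleph_2$, the least possible. We also find exactly when the conjecture holds, and compute the balanced-projective dimension of $V(kG)/G$ in all cases.
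\end{abstract}
\maketitle

\section{Introduction}
The \emph{normalized units} of the group algebra $kG$ of an abelian group $G$ are the units whose coefficients sum to $1$. They form a group $V(kG)$ containing $G$. An abelian $p$-group is \emph{simply presented} if it can be given by relations of the forms $px=0$ and $px=y$. The reduced groups of this kind are the \emph{totally projective} groups, and they are classified by their Ulm invariants. (All terms are defined in Section~2; for background, see \cite{Fu}.) The \emph{total projectivity conjecture} asserts that $V(kG)/G$ is simply presented whenever $G$ is an abelian $p$-group and $k$ is a perfect field of characteristic $p$. It grew out of the work of May \cite{May79,May88,May89}, as a strong form of the direct factor problem. See \cite{Hi98} for a discussion, and \cite{Da04} for a version in which $G$ need not be torsion.

The conjecture has been verified for several classes of groups. May proved it for simply presented groups \cite{May88}, and for groups of cardinality at most $\aleph_1$ and length at most $\omega_1$ \cite{May89}. Hill and Ullery \cite{HU90} proved it for all direct sums of groups of cardinality at most $\aleph_1$; see also \cite{Da09}. They further proposed the weaker conjecture that passing from $G$ to $V(kG)/G$ lowers the balanced-projective dimension \cite{HUdim}. Here we determine $V(kG)/G$ for every $G$ and $k$, and so decide both conjectures. The total projectivity conjecture is \emph{false}. It holds for a given pair $(G,k)$ exactly when $k$ has no cyclic extension of degree $p$ or $G$ has dimension at most~$1$. In particular it holds for all groups of countable length. The weaker conjecture is true for every finite positive dimension.

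The method comes from the study of critical groups of digraphs. Chan, Hollmann and Pasechnik \cite{CHP} embed the sandpile group $S(n,d)$ of a generalized de Bruijn graph in a \emph{sand dune group} $\gS(n,d)$, which has generators $e_v$ for $v\in\Z_n$ and relations $de_v=e_{dv}$. The sandpile group is the kernel of the map $e_v\mapsto v$. By comparing cyclic decompositions they show that $S(n,p)$ is a quotient of a group of circulant matrices; in our notation, $S(n,p)\cong V(\F_p\Z_n)/\Z_n$. We make this isomorphism functorial for $p$-groups, using the integral logarithm of Oliver and Taylor \cite{Ol,Ta}, so that it passes to infinite groups. There the embedding takes on a new meaning: the sand dune group is simply presented, and it is the first term of a projective resolution of $G$. The dimension theory of such resolutions is due to Fuchs and Hill \cite{FH}.

\section{Preliminaries}
All groups are abelian, and $p$ is a fixed prime. We write $X^{(\kappa)}$ for the direct sum of $\kappa$ copies of $X$. For ordinals $\alpha$, the subgroups $p^\alpha X$ are defined by $p^0X=X$ and $p^{\alpha+1}X=p(p^\alpha X)$, with intersections at limit ordinals. In a multiplicative group $G$ they are written $G^{p^\alpha}$. The \emph{length} of $X$ is the least $\alpha$ with $p^\alpha X=p^{\alpha+1}X$, and $X$ is \emph{reduced} if this subgroup is $0$. A subgroup $K$ is \emph{isotype} if $p^\alpha K=K\cap p^\alpha X$ for all $\alpha$. A short exact sequence is \emph{balanced} if it stays exact when $p^\alpha$ is applied to its terms, for every $\alpha$. Its first term is then a \emph{balanced subgroup} of the second.

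A \emph{tree} is a set $Y$ with a root $o$ and a map $y\mapsto y^+$ that fixes $o$ and takes every element to $o$ after finitely many steps. A \emph{subtree} is a subset that contains $o$ and is closed under this map. Let $\la Y\ra$ be the group generated by $Y$ subject to $o=0$ and $py=y^+$. A $p$-group is \emph{simply presented} if it is isomorphic to some $\la Y\ra$. Define subtrees $Y_\alpha$ by $Y_0=Y$ and $Y_{\alpha+1}=(Y_\alpha)^+$, with intersections at limits. The following is standard \cite{CH}.

\begin{lem}\label{Lnf}
Each element of $\la Y\ra$ has a unique \emph{normal form} $\sum a_yy$, where $0<a_y<p$ and $y$ runs over a finite subset of $Y\setminus\{o\}$, its \emph{support}. For a subtree $Y'$, the group $\la Y'\ra$ embeds in $\la Y\ra$ as the set of elements with support in $Y'$. Two elements are congruent modulo $\la Y'\ra$ if and only if their normal forms agree outside $Y'$. Finally, $p^\alpha\la Y\ra=\la Y_\alpha\ra$ for all $\alpha$.
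\end{lem}
\begin{proof}
A normal form is obtained by carrying towards the root, and this process never leaves a subtree. If $Y$ is finite, then the relation matrix is triangular and $|\la Y\ra|=p^{|Y|-1}$, so normal forms are unique. In general, $\la Y\ra$ is the direct limit of the groups of the finite subtrees. The quotient $\la Y\ra/\la Y'\ra$ is the group of the tree obtained by collapsing $Y'$ to the root, and uniqueness in that group gives the claim on congruences. The last claim follows by induction from $p\la Y'\ra=\la (Y')^+\ra$ and the description by supports.
\end{proof}

We use two results from the literature.
\begin{itemize}
\item[(A)] The simply presented $p$-groups are the $p$-groups that are projective relative to balanced exact sequences of $p$-groups. They are the direct sums of a divisible and a totally projective group, and their class is closed under direct sums and summands \cite[\S\S81--83]{Fu}.
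\item[(B)] An isotype subgroup of a totally projective $p$-group of countable length is totally projective \cite{Hi69}.
\end{itemize}
The \emph{balanced-projective dimension} $\bpd X$ of a $p$-group $X$ is the least length of a resolution of $X$ by simply presented groups that is spliced from balanced sequences \cite{FH}. It is $\infty$ if there is no finite one, and $0$ exactly when $X$ is simply presented. By (A) and Schanuel's lemma it obeys the usual rules. The dimension of a direct sum is the supremum of the dimensions of the summands. If $K$ is a balanced subgroup of a simply presented group $P$, then $\bpd K=\max\{\bpd(P/K)-1,0\}$, where $\infty-1=\infty$.

\subsection{The sandpile and sand dune groups of a $p$-group}
Let $G$ be a multiplicative $p$-group. It is a tree, with root $1$ and $g^+=g^p$. We call the group of this tree the \emph{sand dune group} $\gS(G)$. So $\gS(G)$ has generators $e_g$ for $g\in G$, and relations $e_1=0$ and $pe_g=e_{g^p}$. The \emph{sandpile group} $S(G)$ is the kernel of
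\[
\theta:\gS(G)\to G,\qquad e_g\mapsto g.
\]
If $G$ is cyclic of order $n$, these are the groups $\gS(n,p)$ and $S(n,p)$, by \cite[Theorem~2.1]{CHP}. For a subgroup $H$ of $G$ we have $\gS(H)\subseteq\gS(G)$ and $S(H)=S(G)\cap\gS(H)$. The group $S(G)$ is generated by the elements
\[
c(g,h)=e_g+e_h-e_{gh},
\]
because modulo these elements $g\mapsto e_g$ is a homomorphism inverse to $\theta$.

\begin{lem}\label{Lbal}
For every $\alpha$ we have $p^\alpha\gS(G)=\gS(G^{p^\alpha})$ and $p^\alpha S(G)=S(G^{p^\alpha})$. Hence the sequence $0\to S(G)\to\gS(G)\to G\to1$ is balanced.
\end{lem}
\begin{proof}
The first equality is part of Lemma~\ref{Lnf}. The second follows by induction. At successor ordinals use $p\,c(g,h)=c(g^p,h^p)$. At limit ordinals intersect the first equality with $S(G)$.
\end{proof}

\begin{cor}\label{Cdim}
We have $\bpd S(G)=\max\{\bpd G-1,0\}$. If $G$ has countable length, then $\bpd G\le1$.
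\end{cor}
\begin{proof}
The formula is immediate from Lemma~\ref{Lbal}. For the second claim we may discard the divisible part of $G$. Then $\gS(G)$ is totally projective of countable length, and (B) applies to its isotype subgroup $S(G)$.
\end{proof}

The next lemma will show that certain sandpile groups are not simply presented. It is a special case of the separability criterion of \cite{FH}, and we give a direct proof. Suppose that $S(G)=\la Y\ra$ for a tree $Y$. Call a subgroup $H$ of $G$ \emph{adapted} if $S(H)$ contains the $Y$-support of each of its elements.

Adapted subgroups are easy to find. Every element of $S(G)$ lies in the sandpile group of a finite subgroup. So each subgroup $H$ lies in a subgroup $H^*$ with $|H^*|\le|H|+\aleph_0$ such that $S(H^*)$ contains the supports of all elements of $S(H)$. If a chain of subgroups contains, with each member $H$, a member containing $H^*$, then its union is adapted.

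\begin{lem}\label{Lclosed}
Suppose that $S(G)=\la Y\ra$ and that $H$ is adapted. If $\lambda$ is a limit ordinal of uncountable cofinality, then
\[
\bigcap_{\alpha<\lambda}HG^{p^\alpha}=HG^{p^\lambda}.
\]
\end{lem}
\begin{proof}
The set $Y'=Y\cap S(H)$ is a subtree, and $S(H)=\la Y'\ra$. By Lemmas~\ref{Lnf} and~\ref{Lbal},
\[
S(H)+S(G^{p^\alpha})=\la Y'\cup Y_\alpha\ra .
\]
Let $x$ lie in the intersection. For $\alpha<\lambda$ write $x=h_\alpha g_\alpha$ with $h_\alpha\in H$ and $g_\alpha\in G^{p^\alpha}$, and put $s_\alpha=c(h_\alpha,g_\alpha)$. For $\alpha\le\beta<\lambda$, the element $d=h_\beta h_\alpha^{-1}=g_\alpha g_\beta^{-1}$ lies in $H\cap G^{p^\alpha}$. Therefore
\[
s_\alpha-s_\beta=c(h_\alpha,d)-c(d,g_\beta)\in\la Y'\cup Y_\alpha\ra .
\]

Let $r_\alpha$ be the normal form of $s_\alpha$ with the terms in $Y'\cup Y_\alpha$ deleted. By Lemma~\ref{Lnf}, $r_\alpha$ arises from $r_\beta$ by deleting terms. So the supports of the $r_\alpha$ form an increasing chain of finite sets. Since $\lambda$ has uncountable cofinality, there is an $r\in S(G)$ with $r_\beta=r$ for all large $\beta<\lambda$.

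For these $\beta$ we have $r-s_\beta\in S(H)+S(G^{p^\beta})$ and $s_\beta+e_x=e_{h_\beta}+e_{g_\beta}$. Hence $r+e_x\in\gS(H)+\gS(G^{p^\beta})$. Now apply Lemma~\ref{Lnf} to the tree $G$. The support of $r+e_x$ lies in $H\cup G^{p^\beta}$ for all large $\beta<\lambda$, and thus in $H\cup G^{p^\lambda}$. So $x=\theta(r+e_x)\in HG^{p^\lambda}$. The reverse inclusion is clear.
\end{proof}

\subsection{Normalized units}
From now on $k$ is a nonzero commutative ring of characteristic $p$ which is \emph{perfect} (the map $a\mapsto a^p$ is bijective) and has no idempotents other than $0$ and $1$. Any perfect field of characteristic $p$ qualifies. Put $\wp(a)=a^p-a$. The kernel of $\wp$ on $k$ is $\F_p$: if $a^p=a$, then $\F_p[a]$ is a product of copies of $\F_p$, and there can be only one factor. The augmentation ideal $I$ of $kG$ is nil, so $V(kG)=1+I$.

Let $W$ be the ring of Witt vectors of $k$. It is $p$-adically complete, has no $p$-torsion, satisfies $W/pW=k$, and has an automorphism $\sigma$ lifting $a\mapsto a^p$ \cite[Chapter~II]{Se}. Put $C=W/(\sigma-1)W$, so that $C/pC=k/\wp(k)$. The group $C$ has no $p$-torsion. Indeed, if $pw=(\sigma-1)w'$, then $w'=m+pw''$ with $m\in\Z$ and $w''\in W$, and so $w=(\sigma-1)w''$.

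Let $J=J(G)$ be the augmentation ideal of $W[G]$. It has the $W$-basis $e_g=g-1$, $g\ne1$. Let $\Phi$ be the ring endomorphism of $W[G]$ with $\Phi(wg)=\sigma(w)g^p$. We define
\[
\gS_k(G)=J/(p-\Phi)J,\qquad \theta_k:\gS_k(G)\to C\otimes G,\quad we_g\mapsto \bar w\otimes g .
\]
The formula for $\theta_k$ vanishes on $(p-\Phi)(we_g)=pwe_g-\sigma(w)e_{g^p}$, so $\theta_k$ is well defined. It also vanishes on $J^2$, because $e_ge_h=e_{gh}-e_g-e_h$. For $k=\F_p$ we recover $\gS(G)$ and $\theta$.

If $G$ is finite, then $I$ is nilpotent, and so some power of $J$ lies in $pJ$. Hence $1+J$ is a group, and the logarithmic series defines a homomorphism from it to $W[G][1/p]$. The \emph{integral logarithm} \cite{Ol,Ta} is the homomorphism
\[
\Gamma(u)=\log u-\frac1p\Phi(\log u)=\frac1p\log\frac{u^p}{\Phi(u)},\qquad u\in1+J .
\]

\begin{lem}\label{Llog}
For finite $G$, the map $\Gamma$ takes values in $J$ and induces a homomorphism $\gamma:V(kG)\to\gS_k(G)$. This homomorphism is natural in $G$, is trivial on $G$, and satisfies $\theta_k\gamma=0$.
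\end{lem}
\begin{proof}
For $x\in J$ we have $x^p\equiv\Phi(x)\bmod pJ$. Put $D(x)=(x^p-\Phi(x))/p\in J$, and let $u=1+x$. Then $u^p/\Phi(u)=1+py$, where $y\in J$ and $y\equiv x+D(x)\bmod J^2$. The numbers $p^{n-1}/n$ are $p$-adic integers tending to $0$. Hence $\Gamma(u)=\sum_{n\ge1}(-1)^{n-1}p^{n-1}y^n/n$ lies in $J$, and
\[
\Gamma(1+x)\equiv x+D(x)\bmod J^2 .
\]
By the binomial theorem, $D$ is additive modulo $J^2$. Expanding $e_{g^p}=(1+e_g)^p-1$ gives
\[
D(we_g)=\frac{w^p-\sigma(w)}p\,e_g^p+\sigma(w)\,\frac{e_g^p-e_{g^p}}p\equiv-\sigma(w)e_g \bmod J^2 .
\]
Thus $\Gamma(1+\sum w_ge_g)\equiv\sum(w_g-\sigma(w_g))e_g\bmod J^2$, and $\theta_k$ kills this element.

Reduction modulo $p$ maps $1+J$ onto $V(kG)$, with kernel $1+pJ$. For $u$ in this kernel we have $\log u\in pJ$, and so $\Gamma(u)=(p-\Phi)(p^{-1}\log u)\in(p-\Phi)J$. Therefore $\gamma$ is well defined. Naturality is clear, and $\Gamma(g)=0$ because $\Phi(g)=g^p$.
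\end{proof}

For an arbitrary $p$-group $G$, we define $\gamma$ as the direct limit of these maps over the finite subgroups of $G$.

\section{Main results}
The answer depends on $k$ only through the two cardinals
\[
\kappa=\dim_{\F_p}k/\wp(k),\qquad \nu=\dim_{\F_p}\wp(k).
\]
For the field with $p^m$ elements, $\kappa=1$ and $\nu=m-1$. For any field $k$, Artin--Schreier theory shows that $\kappa=0$ if and only if $k$ has no cyclic extension of degree~$p$.

\begin{teor}\label{Tmain}
For every abelian $p$-group $G$,
\[
V(kG)/G\;\cong\; S(G)^{(\kappa)}\oplus\gS(G)^{(\nu)} .
\]
In particular, $V(\F_pG)/G\cong S(G)$.
\end{teor}

\begin{teor}\label{Tdim}
For every abelian $p$-group $G$,
\[
\bpd\bigl(V(kG)/G\bigr)=
\begin{cases}
0&\text{if }\kappa=0,\\
\max\{\bpd G-1,\,0\}&\text{if }\kappa>0.
\end{cases}
\]
So $V(kG)/G$ is simply presented if and only if $\kappa=0$ or $\bpd G\le1$. This is the case whenever $G$ has countable length.
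\end{teor}

The last theorem supplies the counterexamples. Its second part shows that once $G$ is allowed to have elements of infinite order, no choice of perfect field saves the conjecture.

\begin{teor}\label{Tex}
There is a reduced abelian $p$-group $G$ of cardinality $\aleph_2$ and length $\omega_2$ with the following properties.
\begin{enumerate}
\item If $\kappa>0$, for instance if $k$ is a finite field, then $V(kG)/G$ is not simply presented.
\item For every perfect field $F$ of characteristic $p$, the $p$-group $V(F[G\times\Q])/(G\times\Q)$ is not simply presented.
\end{enumerate}
If $2^{\aleph_0}<2^{\aleph_1}$, then some reduced $p$-group of length $\omega_1$ also has these two properties.
\end{teor}

By \cite{HU90}, no $p$-group of cardinality less than $\aleph_2$ is a counterexample over a perfect field. By Theorem~\ref{Tdim}, neither is any $p$-group of length less than $\omega_1$. We do not know whether length $\omega_1$ can be attained without a set-theoretic hypothesis.

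The proofs take three steps. We first identify $V(kG)/G$ with the kernel of $\theta_k$. We then separate the coefficients from the group, which gives Theorems~\ref{Tmain} and~\ref{Tdim}. Finally we apply Lemma~\ref{Lclosed} to two explicit groups.

\subsection{Embedding the units in the sand dune group}
For finite $G$ and finite $k$, the next result is the reduction modulo $p$ of Oliver's exact sequence \cite[Chapter~6]{Ol}. The induction below follows his.

\begin{prop}\label{Pexact}
For every abelian $p$-group $G$, the following sequence is exact:
\begin{equation}\label{Eseq}
1\longrightarrow G\longrightarrow V(kG)\xrightarrow{\ \gamma\ }\gS_k(G)\xrightarrow{\ \theta_k\ }C\otimes G\longrightarrow0 .
\end{equation}
\end{prop}
\begin{proof}
Each term commutes with direct limits, so we may assume that $G$ is finite. By Lemma~\ref{Llog}, \eqref{Eseq} is a complex. We use induction on $|G|$, the trivial group being clear. Choose $z\in G$ of order $p$, and put $\bar G=G/\la z\ra$ and $t=z-1$. The complex for $G$ maps onto the complex for $\bar G$. So it suffices to show that the kernel of this map is exact.

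The kernel of $J(G)\to J(\bar G)$ is $M=tW[G]$, a direct summand of the $W$-module $W[G]$. We have $\Phi(M)=0$, because $\Phi(t)=0$. On $J(\bar G)$ the map $\Phi$ is nilpotent, so $p-\Phi$ is injective there. By the snake lemma, the kernel of $\gS_k(G)\to\gS_k(\bar G)$ is $M/pM=t\,kG$. Since $C$ has no $p$-torsion, the kernel of $C\otimes G\to C\otimes\bar G$ is $C\otimes\la z\ra=k/\wp(k)$. Thus the complex to be examined is
\begin{equation}\label{Eker}
1\longrightarrow\la z\ra\longrightarrow1+t\,kG\xrightarrow{\ \gamma\ }t\,kG\longrightarrow k/\wp(k)\longrightarrow0 .
\end{equation}
As $tg=e_{zg}-e_g$, its last map sends $tx$ to the class of the augmentation of $x$.

We now compute $\gamma$ on $1+t\,kG$. Expanding $(1+t)^p=1$ in $W[G]$ gives $t^p=-p\eta t$ with $\eta\in1+t\Z[t]$. For $j\ge1$ and $x\in W[G]$ we have $\Phi(1+t^jx)=1$, and therefore
\[
\Gamma(1+t^jx)=\sum_{n\ge1}(-1)^{n-1}\frac{t^{jn}x^n}{n}.
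\]
Let $p^a$ be the largest power of $p$ dividing $n$. Then $n-1\ge a(p-1)$, with equality only for $n=1$ and $n=p$. Hence $t^{jn}/p^a=(-\eta)^at^{jn-a(p-1)}$. The exponent
\[
jn-a(p-1)=j+(j-1)(n-1)+\bigl(n-1-a(p-1)\bigr)
\]
tends to infinity with $n$. It exceeds $j$ unless $n=1$ or $(j,n)=(1,p)$, and in the latter case $t^p/p=-\eta t$. So in $t\,kG$ we obtain
\begin{align*}
\gamma(1+t^jx)&\equiv t^jx \bmod t^{j+1}kG\qquad(j\ge2),\\
\gamma(1+tx)&\equiv t(x-x^p) \bmod t^2kG .
\end{align*}

Since $t^p=0$ in $kG$, the first congruence shows that $\gamma$ maps $1+t^2kG$ bijectively onto $t^2kG$. We may therefore factor these two subgroups out of \eqref{Eker}. The ring $kG$ is free over $k[t]/(t^p)$, so the maps $x\mapsto1+tx$ and $x\mapsto tx$ identify both quotients with the additive group of $k\bar G$. By the second congruence, what remains is
\[
0\longrightarrow\F_p\longrightarrow k\bar G\xrightarrow{\ -\wp\ }k\bar G\longrightarrow k/\wp(k)\longrightarrow0 .
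\]
Now $k\bar G$ is the direct sum of $k$ and the nilpotent augmentation ideal. On that ideal $\wp$ is bijective, and on $k$ it has kernel $\F_p$. So the sequence is exact.
\end{proof}

\subsection{The structure of $V(kG)/G$}
\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Proposition~\ref{Pexact}, $V(kG)/G$ is isomorphic to the kernel of $\theta_k$. Let $p^{m(g)}$ be the order of $g$. The rule
\[
w\otimes e_g\mapsto\sigma^{-m(g)}(w)\,e_g
\]
is an additive bijection from $W\otimes\bigoplus_{g\ne1}\Z e_g$ onto $J$. It sends $w\otimes(pe_g-e_{g^p})$ to $(p-\Phi)\bigl(\sigma^{-m(g)}(w)e_g\bigr)$. Hence it induces an isomorphism $W\otimes\gS(G)\cong\gS_k(G)$. Since $\sigma$ acts trivially on $C$, this isomorphism turns $\theta_k$ into $\pi\otimes\theta$, where $\pi:W\to C$ is the quotient map.

Choose $\kappa$ elements $b_i\in W$ that lift an $\F_p$-basis of $k/\wp(k)$, and $\nu$ elements $a_j\in(\sigma-1)W$ that lift an $\F_p$-basis of $\wp(k)$. Neither $W$ nor $C$ has $p$-torsion. So for every $n$, the $b_i$ and $a_j$ together form a $\Z/p^n$-basis of $W/p^nW$, and the $\pi(b_i)$ form one of $C/p^nC$. Every $p$-group is a direct limit of finite sums of cyclic $p$-groups, and it follows that
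\[
W\otimes\gS(G)=\gS(G)^{(\kappa)}\oplus\gS(G)^{(\nu)},\qquad C\otimes G=G^{(\kappa)} .
\]
The map $\pi\otimes\theta$ acts as $\theta$ on each of the first $\kappa$ copies, and is zero on the others. Its kernel is $S(G)^{(\kappa)}\oplus\gS(G)^{(\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdim}]
The group $\gS(G)$ is simply presented. By Theorem~\ref{Tmain}, the dimension of $V(kG)/G$ is therefore $0$ if $\kappa=0$, and $\bpd S(G)$ otherwise. Now apply Corollary~\ref{Cdim}.
\end{proof}

Theorem~\ref{Tmain} also tells us which groups occur. Up to simply presented summands, the groups $V(\F_pG)/G$ are exactly the balanced subgroups of simply presented $p$-groups.

\begin{cor}
Each group $V(\F_pG)/G$ is isomorphic to a balanced subgroup of a simply presented $p$-group. Conversely, if $K$ is a balanced subgroup of a simply presented $p$-group $P$, and $G=P/K$, then
\[
K\oplus\gS(G)\cong P\oplus V(\F_pG)/G .
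\]
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{Tmain} combined with Lemma~\ref{Lbal}. The second is Schanuel's lemma for the two balanced sequences with quotient $G$.
\end{proof}

\subsection{The counterexamples}
In this subsection the groups we construct are written additively. For an ordinal $\lambda$, let $T^\lambda$ be the following tree. Its elements are a root and all finite strictly decreasing sequences of ordinals less than $\lambda$. The map $y\mapsto y^+$ deletes the last term, and sends the empty sequence $z$ to the root. Write $|y|$ for the number of terms of $y$, and $y_\beta$ for the sequence whose only term is $\beta$. Put $P_\lambda=\la T^\lambda\ra$, so that $P_\mu\subseteq P_\lambda$ for $\mu\le\lambda$.

By induction on $\alpha\le\lambda$, the subtree $(T^\lambda)_\alpha$ consists of the root, $z$, and the sequences whose last term is at least $\alpha$. In particular, $p^\lambda P_\lambda=\la z\ra$ has order $p$.

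The first example is a $p^{\omega_2}$-high subgroup of $P_{\omega_2}$. Groups of this kind were used in \cite{FH} to realize dimension $2$.

\begin{prop}\label{Pone}
Let $P=P_{\omega_2}$, and let $G$ be the kernel of the homomorphism $\varphi:P\to\Q/\Z$ with $\varphi(y)=p^{-|y|-1}$ for every sequence $y$. Then $G$ is reduced, of cardinality $\aleph_2$ and length $\omega_2$, and $S(G)$ is not simply presented.
\end{prop}
\begin{proof}
Let $y,y'\in(T^{\omega_2})_\alpha$ be sequences with $|y|=|y'|$. We claim that $y-y'\in p^\alpha G$. This is clear for $\alpha=0$, and follows by induction at limit ordinals. For $\alpha=\beta+1$, write $y=u^+$ and $y'=(u')^+$ with $u,u'\in(T^{\omega_2})_\beta$. Then $y-y'=p(u-u')\in p^{\beta+1}G$, which proves the claim. It follows that $|G|=\aleph_2$ and that $p^\alpha G\ne0$ for $\alpha<\omega_2$. On the other hand, $p^{\omega_2}G\subseteq G\cap\la z\ra=0$.

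Suppose that $S(G)$ is simply presented, and fix a tree presenting it. For $\delta<\omega_2$, the subgroup $G_\delta=G\cap P_\delta$ has cardinality at most $\aleph_1$. These subgroups form a chain with union $G$. So we can choose a strictly increasing sequence $(\delta_i)_{i<\omega_1}$ in $\omega_2$ with $G_{\delta_i}^*\subseteq G_{\delta_{i+1}}$ for all $i$. Its supremum $\delta<\omega_2$ has cofinality $\omega_1$, and $G_\delta=\bigcup_iG_{\delta_i}$ is adapted.

Consider $x=y_\delta-y_0\in G$. For every $\alpha<\delta$, the claim gives
\[
x=(y_\alpha-y_0)+(y_\delta-y_\alpha)\in G_\delta+p^\alpha G .
\]
By Lemma~\ref{Lclosed}, $x=h+g$ with $h\in G_\delta$ and $g\in p^\delta G$. Then
\[
y_0+h=y_\delta-g\in P_\delta\cap p^\delta P=\la z\ra ,
\]
where the last equality is read off from supports. But $\varphi(y_0+h)=p^{-2}$ has order $p^2$, while $z$ has order $p$. This is a contradiction.
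\end{proof}

The second example uses a construction of Richman and Walker \cite{RW} for prescribing heights on a subgroup.

\begin{prop}\label{Ptwo}
If $2^{\aleph_0}<2^{\aleph_1}$, then there is a reduced $p$-group $G$ of length $\omega_1$ such that $S(G)$ is not simply presented.
\end{prop}
\begin{proof}
Let $X=\prod_{\beta<\omega_1}\Z/p$. For nonzero $x\in X$, let $v(x)$ be the least $\beta$ with $x_\beta\ne0$. Form the group $X\oplus\bigoplus_{x\ne0}P_{v(x)}$, and let $G$ be the quotient in which each $x\ne0$ is identified with the element $z$ of its own summand $P_{v(x)}$. Then $x\in p^{v(x)}G$.

For $\beta<\omega_1$, the map $x\mapsto x_\beta z$ on $X$ extends to a homomorphism $G\to P_\beta$. On the summand belonging to $x$, take the zero map if $x_\beta=0$. Otherwise $v(x)\le\beta$, and we take the inclusion $P_{v(x)}\subseteq P_\beta$ multiplied by an integer representing $x_\beta$. Since $p^{\beta+1}P_\beta=0$, these homomorphisms show that $X$ embeds in $G$ and that $X\cap p^{\omega_1}G=0$. Moreover, $G/X$ is the direct sum of the groups $P_{v(x)}/p^{v(x)}P_{v(x)}$, so $p^{\omega_1}G\subseteq X$. Hence $G$ is reduced of length $\omega_1$.

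The elements of $X$ with countably many nonzero coordinates form a subgroup $X_0$ of cardinality $2^{\aleph_0}$. Truncating at the coordinate $\alpha$ shows that $X\subseteq X_0+p^\alpha G$ for every $\alpha<\omega_1$. Suppose that $S(G)$ is simply presented. Then the union $H$ of the chain $X_0\subseteq X_0^*\subseteq X_0^{**}\subseteq\cdots$ is adapted and has cardinality $2^{\aleph_0}$. Lemma~\ref{Lclosed} gives $X\subseteq H+p^{\omega_1}G=H$. This contradicts $|X|=2^{\aleph_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tex}]
Let $G$ be the group of Proposition~\ref{Pone}, or that of Proposition~\ref{Ptwo} for the last assertion. If $\kappa>0$, then $S(G)$ is a direct summand of $V(kG)/G$ by Theorem~\ref{Tmain}. So (1) follows from (A).

For (2), take $k=F[\Q]$, the ring of polynomials in a variable $\xi$ with rational exponents. It is a perfect domain. Suppose that $f\in k$ has terms with positive exponents, the least being $r$ and the greatest $s$. Then $f^p-f$ has terms with the two distinct exponents $r$ and $ps$. If $f$ has no such terms, then neither has $f^p-f$. Hence $\xi\notin\wp(k)$, and $\kappa>0$.

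The units of $k$ are the nonzero monomials. So $F[G\times\Q]=kG$ has unit group $F^*\times\Q\times V(kG)$, and
\[
V(F[G\times\Q])/(G\times\Q)\cong V(kG)/G .
\]
Thus (2) follows from (1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{CHP} S.~H. Chan, H.~D.~L. Hollmann and D.~V. Pasechnik, Critical groups of generalized de Bruijn and Kautz graphs and circulant matrices over finite fields, arXiv preprint, December 2013. Full version: arXiv:1405.0113.
\bibitem{CH} P. Crawley and A.~W. Hales, The structure of abelian $p$-groups given by certain presentations, \emph{J. Algebra} 12 (1969), 10--23.
\bibitem{Da04} P. Danchev, Basic subgroups in commutative modular group rings, \emph{Math. Bohem.} 129 (2004), 79--90.
\bibitem{Da09} P. Danchev, Commutative group algebras of abelian groups with uncountable powers and lengths, \emph{Math. J. Okayama Univ.} 51 (2009), 179--192.
\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol.~II, Academic Press, 1973.
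\bibitem{FH} L. Fuchs and P. Hill, The balanced-projective dimension of abelian $p$-groups, \emph{Trans. Amer. Math. Soc.} 293 (1986), 99--112.
\bibitem{Hi69} P. Hill, Isotype subgroups of direct sums of countable groups, \emph{Illinois J. Math.} 13 (1969), 281--290.
\bibitem{Hi98} P. Hill, A note on $\sigma$-summable groups, \emph{Proc. Amer. Math. Soc.} 126 (1998), 3133--3135.
\bibitem{HU90} P. Hill and W. Ullery, A note on a theorem of May concerning commutative group algebras, \emph{Proc. Amer. Math. Soc.} 110 (1990), 59--63.
\bibitem{HUdim} P. Hill and W. Ullery, The balanced-projective dimension of units in commutative modular group algebras. (Cited from memory, for attribution only.)
\bibitem{May79} W. May, Modular group algebras of totally projective $p$-primary groups, \emph{Proc. Amer. Math. Soc.} 76 (1979), 31--34.
\bibitem{May88} W. May, Modular group algebras of simply presented abelian groups, \emph{Proc. Amer. Math. Soc.} 104 (1988), 403--409.
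\bibitem{May89} W. May, The direct factor problem for modular abelian group algebras, \emph{Contemp. Math.} 93 (1989), 303--308.
\bibitem{Ol} R. Oliver, \emph{Whitehead Groups of Finite Groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.
\bibitem{RW} F. Richman and E.~A. Walker, Valuated groups, \emph{J. Algebra} 56 (1979), 145--167.
\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.
\bibitem{Ta} M.~J. Taylor, A logarithmic approach to classgroups of integral group rings, \emph{J. Algebra} 66 (1980), 321--353.
\end{thebibliography}
\end{document}
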